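\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathscr C}
\newcommand{\FF}{\mathscr F}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the refined convergence\\ for the Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calka, Michel and Paroux coupled the planar Boolean model of discs with a
Poisson line process, and found the second-order term in the convergence of the
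rescaled vacant component of the origin to the Crofton cell. We give a short
proof of their theorem, based on one identity for the power of a point with
respect to a circle. The identity first traps the vacant component between two
dilates of the cell. Read along a ray, it then gives the limit of the defect in
that direction. The convergence of the defect processes in the Skorohod and
$L^1$ senses follows, with rates and with no tightness argument.
\end{abstract}

\section{Introduction and notations}

P.~Hall \cite{hall} discovered that the holes of a dense Boolean model, once
magnified, look like cells of a Poisson hyperplane tessellation. Calka, Michel
and Paroux \cite{cmp} refined this in the plane. They built both models on one
probability space and identified the limit of the rescaled difference between
the hole and the cell. The purpose of this note is to prove their result by a
much shorter argument.

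The setting is that of \cite{cmp}. Let $\mu$ be a probability law on
$[R_\star,+\infty)$, where $R_\star>0$, with mean $1$ and finite second moment.
Open discs with independent radii of law $\mu$ are centred at the points of a
Poisson process with intensity measure $\lambda^2\,\dd x$ in $\RR^2$, and we
condition on the origin being uncovered. Let $D_0^\lambda$ be the connected
component of the origin in the uncovered set. We put
$D^\lambda=\lambda^2D_0^\lambda$ if this set is bounded, and let $D^\lambda$ be
some fixed compact set if it is not.

Write $e_\theta=(\cos\theta,\sin\theta)$. A Poisson process with intensity
measure $\dd\rho\,\dd\theta$ on $(0,+\infty)\times[0,2\pi)$ defines the lines
$\langle x,e_\theta\rangle=\rho$. The \emph{Crofton cell} $\CC$ is the
intersection of the closed half-planes that they bound and that contain the
origin. The first-order result, which will also be recovered below, is the
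following.

\begin{theorem}[Hall]
As $\lambda\to+\infty$, $D^\lambda$ converges in law to $\CC$ for the Hausdorff
distance.
\end{theorem}

Molchanov \cite{molchanov} extended it to general grains, Michel and Paroux
\cite{mp} derived it from a limit theorem for shells, and Richey and Sarkar
\cite{rs} obtained the same limit for intersections of random balls. The
second-order theory of \cite{cmp} concerns the \emph{defect} $d_\lambda(t)$,
which is the radial gap between $\partial D^\lambda$ and $\partial\CC$ in
direction $t$, and an \emph{approximate defect} $\overline d_\lambda(t)$, which
takes only one disc into account. For an explicit process $X$, given in
Section~\ref{notations}, it asserts that under the coupling:
\begin{itemize}
\item $D^\lambda\to\CC$ almost surely in Hausdorff distance
 (Theorem~\ref{th-hausdorff} below);
\item $\lambda^2d_\lambda\to X$ almost surely in any finite number of given
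 directions, with an explicit limit law (Theorems~\ref{th-one} and
 \ref{th-several});
\item $\lambda^2\overline d_\lambda\to X$ in law in the Skorohod space, and
 almost surely in every $L^p$ (Theorem~\ref{th-approx});
\item $\lambda^2(d_\lambda-\overline d_\lambda)\to0$ and
 $\lambda^2d_\lambda\to X$ almost surely in $L^1(0,2\pi)$
 (Theorem~\ref{th-main}).
\end{itemize}
We prove all four statements. The proof in \cite{cmp}, the only one we know,
uses a tail estimate for the outer radius of $D^\lambda$, a local comparison of
circles with lines, three families of events on which the cell is well shaped,
a tightness criterion, and a study of thickened edges near the vertices. All of
these are replaced here by the identity of Lemma~\ref{lem-power}. It compares
each disc with its half-plane in the gauge of $\CC$, and a gauge is linear along
rays, which is exactly what a radial defect requires.

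The coupling, the two defects and the limit $X$ are due to \cite{cmp}, as is the
plan of showing that the defects agree outside a small set of angles. Our use of
the gauge is close in spirit to Danskin's differentiation of a maximum
\cite{danskin}, and to the variational formula of Huang, Lutwak, Yang and Zhang
for the radial function of a perturbed Wulff shape \cite[Section~4]{hlyz}. No
result of these papers is used. The only outside tools are standard properties
of Poisson processes and Cauchy's perimeter formula. Our references to details
of \cite{cmp} are to its arXiv text.

Section~\ref{sec-radii} checks that $\CC$ is a bounded polygon.
Section~\ref{sec-coupling} contains the coupling, the identity and the almost
sure convergence. Fixed directions are treated in Section~\ref{sec-directions},
and the processes in Section~\ref{sec-process}.

\section{Estimates on the radii of the Crofton cell}\label{sec-radii}

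Let $R_m$ and $R_M$ be the smallest and the largest distance from the origin to
$\partial\CC$. Sharp estimates are given in \cite{calka}, but crude ones are
enough here.

\begin{lemma}\label{lem-radii}
For $r,s>0$ we have $\PP(R_m\le r)\le2\pi r$ and
$\PP(R_M>s)\le6e^{-\pi s/6}$.
\end{lemma}

\begin{proof}
The mean number of lines with $\rho\le r$ is $2\pi r$, which gives the first
bound. Cut $[0,2\pi)$ into six equal arcs. With probability at least
$1-6e^{-\pi s/6}$, each arc contains the angle $\theta$ of a line with
$\rho\le s/2$. In that case every $x\in\CC$ satisfies
$|x|/2\le\langle x,e_\theta\rangle\le s/2$ for one of these lines.
\end{proof}

Thus, almost surely, $0<R_m\le R_M<+\infty$, the lines are distinct, and only
finitely many of them meet any bounded set. In particular $\CC$ is a convex
polygon with the origin in its interior. We work on this event throughout.

\section{Coupling and almost sure convergence}\label{sec-coupling}

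Let $\nu$ be any probability law on $[R_\star,+\infty)$, and let $\ZZ$ be a
Poisson process of points $z=(\rho,\theta,R)$ with intensity measure
$\Lambda=\dd\rho\,\dd\theta\,\nu(\dd R)$. The pairs $(\rho,\theta)$ define the
line process and $\CC$. Following \cite{cmp}, we also attach to $z$ the open
disc of radius $R$ centred at $\psi_\lambda(\rho,R)e_\theta$, where
\[
\psi_\lambda(\rho,R)=R\sqrt{1+\frac{2\rho}{\lambda^2R}} .
\]

\begin{proposition}\label{prop-coupling}
For $\nu(\dd R)=R\,\mu(\dd R)$, these discs form the Boolean model conditioned
on the origin being uncovered.
\end{proposition}

\begin{proof}
If $r=\psi_\lambda(\rho,R)$, then $\dd\rho=\lambda^2R^{-1}r\,\dd r$. By the
mapping theorem, the triples $(r,\theta,R)$ form a Poisson process with
intensity measure $\lambda^2r\,\dd r\,\dd\theta\,R^{-1}\nu(\dd R)$ on $\{r>R\}$.
This is the Boolean model with the discs covering the origin removed, and for a
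Poisson process removal and conditioning give the same law.
\end{proof}

\begin{remark}
In \cite{cmp} the marks are given the law $\nu=\mu$. By the computation above,
this produces the radius measure $R^{-1}\mu(\dd R)$, so the marks have to be
size-biased when the radius is not constant. Everything below holds for
arbitrary $\nu$, and so covers both choices.
\end{remark}

From now on $D^\lambda$ is built from $\ZZ$. Put $\eps=\lambda^{-2}$, and let
$B_z$ be the disc attached to $z$ after dilation by $\lambda^2$. It has centre
$c_z=\lambda^2\psi_\lambda(\rho,R)e_\theta$ and radius $\lambda^2R$. Define
\[
f_z(x)=\frac{\langle x,e_\theta\rangle}{\rho},\qquad
g(x)=\max_{z\in\ZZ}f_z(x).
\]
The line of $z$ is $\{f_z=1\}$, and the continuous function $g$ is the gauge of
the cell: $\{g\le a\}=a\CC$ for $a>0$. Finally set
\[
K=\frac{4R_M^2}{R_\star R_m},\qquad \eta=K\eps .
\]

\begin{lemma}\label{lem-power}
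For $z\in\ZZ$ and $x\in\RR^2$,
\begin{equation}\label{power}
\frac{|x-c_z|^2-\lambda^4R^2}{2\lambda^2R\rho}=1-f_z(x)-\eps\,h_z(\eps,x),
\end{equation}
where
\[
h_z(\eps,x)=\frac1R\left(
\frac{2\langle x,e_\theta\rangle}{1+\sqrt{1+2\eps\rho/R}}
-\frac{|x|^2}{2\rho}\right).
\]
Moreover $|h_z(\eps,x)|\le K$ for all $z\in\ZZ$, $\eps\ge0$ and $x\in2\CC$.
\end{lemma}

\begin{proof}
Since $|c_z|^2-\lambda^4R^2=2\lambda^2R\rho$, the left side of \eqref{power} is
\[
1-f_z(x)\sqrt{1+2\eps\rho/R}+\frac{\eps|x|^2}{2R\rho}.
\]
Now use $\sqrt{1+y}=1+y/(1+\sqrt{1+y})$. For the bound, $|x|\le2R_M$,
$\rho\ge R_m$ and $R\ge R_\star$ give
$|h_z|\le(2R_M+2R_M^2/R_m)/R_\star\le K$.
\end{proof}

The sign of \eqref{power} tells on which side of the circle $\partial B_z$ the
point $x$ lies. Hence, for $x\in2\CC$ and every $z\in\ZZ$,
\begin{equation}\label{compare}
\begin{aligned}
f_z(x)\le1-\eta\ &\Longrightarrow\ x\notin B_z,\\
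f_z(x)>1+\eta\ &\Longrightarrow\ x\in B_z,\\
x\in\overline{B_z}\ &\Longrightarrow\ f_z(x)\ge1-\eta.
\end{aligned}
\end{equation}
\emph{In all pathwise statements we assume that $\lambda^2\ge4K$, that is,
$\eta\le1/4$.} Constants in $O(\cdot)$ may depend on the realisation of $\ZZ$,
but not on $\lambda$ or on the direction.

\begin{theorem}\label{th-hausdorff}
We have
\begin{equation}\label{sandwich}
(1-\eta)\,\CC\subset D^\lambda\subset(1+\eta)\,\CC .
\end{equation}
Thus the Hausdorff distance between $D^\lambda$ and $\CC$ is at most
$KR_M\lambda^{-2}$, and tends to $0$ almost surely.
\end{theorem}

\begin{proof}
By \eqref{compare}, the convex set $\{g\le1-\eta\}$ is uncovered, so it lies in
the component $\lambda^2D_0^\lambda$. Also by \eqref{compare}, the ring
$\{1+\eta<g\le2\}$ is covered. The image of the component under $g$ is
therefore an interval that contains $0$ and avoids $(1+\eta,2]$. So
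$g\le1+\eta$ on the component, which is then bounded and equal to $D^\lambda$.
\end{proof}

\section{Second-order convergence in fixed directions}\label{sec-directions}

\subsection{Notations}\label{notations}

Let $\Delta_t=\{re_t:r>0\}$, and let $L(t)e_t$ be the point where $\Delta_t$
meets $\partial\CC$. We call $t$ a \emph{vertex angle} if this point is a
vertex. Let $z(t)=(\Upsilon(t),\Theta(t),R(t))$ be the point of $\ZZ$ whose line
carries the edge met by $\Delta_t$; at a vertex angle we take the next edge
anticlockwise. Then $z(\cdot)$ is a right-continuous step function, and
\begin{equation}\label{ray}
\Upsilon(t)=L(t)\cos(\Theta(t)-t),\qquad
f_{z(t)}(re_t)=g(re_t)=\frac r{L(t)}\quad(r>0).
\end{equation}

\begin{definition}[\cite{cmp}]
The defect, the approximate defect and the limit process are
\begin{align*}
d_\lambda(t)&=\dist(0,\Delta_t\cap\partial D^\lambda)-L(t),\\
\overline d_\lambda(t)&=\dist(0,\Delta_t\cap B_{z(t)})-L(t),\\
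X_t&=-\frac{L(t)^2}{2R(t)}\,\frac{\cos2(\Theta(t)-t)}{\cos(\Theta(t)-t)}
=-\frac{\Upsilon(t)^2}{2R(t)}\,\frac{\cos2(\Theta(t)-t)}{\cos^3(\Theta(t)-t)} .
\end{align*}
\end{definition}

We shall see that $\overline d_\lambda$ is finite when $\lambda^2\ge4K$. For
smaller $\lambda$ we set it to $0$, a convention that affects no limit. The
inclusions \eqref{sandwich} already give
\begin{equation}\label{bound}
|d_\lambda(t)|\le\eta L(t)\quad\text{for all }t.
\end{equation}

\subsection{One direction}

We first read the identity \eqref{power} along $\Delta_t$.

\begin{lemma}\label{lem-approx}
For every $t$, the segment $[0,2L(t)e_t]$ meets the circle $\partial B_{z(t)}$
only at the point $(L(t)+\overline d_\lambda(t))e_t$. Moreover
$|\overline d_\lambda(t)|\le\eta L(t)$, and
\[
\sup_t|\lambda^2\overline d_\lambda(t)-X_t|=O(\lambda^{-2}).
\]
\end{lemma}

\begin{proof}
Write $z=z(t)$ and $L=L(t)$. The origin is outside $\overline{B_z}$, while
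$2Le_t\in B_z$ by \eqref{compare} and \eqref{ray}. So the segment crosses the
circle exactly once, at the point $re_t$ with $r=L+\overline d_\lambda(t)$.
There the left side of \eqref{power} vanishes and $f_z=r/L$. Hence
\begin{equation}\label{exact}
\lambda^2\overline d_\lambda(t)=-L\,h_z(\eps,re_t),
\end{equation}
and in particular $|r-L|\le\eta L$. Only finitely many points $z$ carry an edge,
and each $h_z$ is smooth, hence Lipschitz, on $[0,1/(4K)]\times2\CC$. So the
right side of \eqref{exact} is $-L\,h_z(0,Le_t)+O(\eps)$, uniformly in $t$.
Finally, with $\phi=\Theta(t)-t$,
\[
-L\,h_z(0,Le_t)=-\frac{L^2}{R(t)}\left(\cos\phi-\frac1{2\cos\phi}\right)=X_t .
\qedhere
\]
\end{proof}

A second disc can matter only in a direction where a second line is nearly as
close as the first. Accordingly, let
\[
T_\lambda=\{t\in[0,2\pi):\ f_{z'}(L(t)e_t)\ge1-2\eta
\text{ for some }z'\in\ZZ\setminus\{z(t)\}\}.
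\]

\begin{lemma}\label{lem-agree}
We have $d_\lambda=\overline d_\lambda$ outside $T_\lambda$. The set $T_\lambda$
has Lebesgue measure $O(\lambda^{-2})$, and any $t$ that is not a vertex angle
lies outside $T_\lambda$ for $\lambda$ large enough.
\end{lemma}

\begin{proof}
Let $\FF$ be the finite set of points of $\ZZ$ with $\rho\le4R_M$. It contains
every $z$ such that $f_z\ge1/2$ somewhere on $2\CC$. So it contains each $z(t)$,
each $z'$ occurring in the definition of $T_\lambda$ and, by \eqref{compare},
each $z$ whose closed disc meets $2\CC$.

The point $x=(L(t)+d_\lambda(t))e_t$ belongs to $\partial D^\lambda$ and to the
interior of $2\CC$. It lies on some circle $\partial B_{z'}$. Indeed, otherwise
it would be outside the finitely many closed discs that meet $2\CC$, so a small
disc around it would be uncovered and contained in $D^\lambda$. By
\eqref{compare} and \eqref{bound},
\[
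f_{z'}(L(t)e_t)=\frac{L(t)}{L(t)+d_\lambda(t)}\,f_{z'}(x)
\ge\frac{1-\eta}{1+\eta}\ge1-2\eta .
\]
If $t\notin T_\lambda$, this forces $z'=z(t)$, and then
$d_\lambda(t)=\overline d_\lambda(t)$ by the first assertion of
Lemma~\ref{lem-approx}.

If $t\in T_\lambda$, then $|(f_z-f_{z'})(e_t)|\le2\eta/R_m$ for two distinct
points $z=z(t)$ and $z'$ of $\FF$. For each of the finitely many pairs,
$(f_z-f_{z'})(e_t)=a\cos(t-b)$ with constants $a>0$ and $b$. So the inequality
holds on a set of measure $O(\eta)$.

If $t$ is not a vertex angle, then $L(t)e_t$ lies on only one line. The finitely
many numbers $f_{z'}(L(t)e_t)$, $z'\in\FF\setminus\{z(t)\}$, are then less than
$1$, hence less than $1-2\eta$ for large $\lambda$.
\end{proof}

\begin{theorem}\label{th-one}
Almost surely, $\lambda^2d_\lambda(t)\to X_t$ for every $t$ that is not a vertex
angle. A given $t$ is almost surely not a vertex angle, and
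$(L(t),\Theta(t),R(t))$ has the law
\[
e^{-2\ell}\cos(\theta-t)\,\mathbf 1_{\{\ell>0,\ \cos(\theta-t)>0\}}\,
\dd\ell\,\dd\theta\,\nu(\dd R).
\]
\end{theorem}

\begin{proof}
The convergence follows from Lemmas~\ref{lem-approx} and \ref{lem-agree}. The
line of $z$ meets $\Delta_t$ when $\cos(\theta-t)>0$, at distance
$\ell=\rho/\cos(\theta-t)$. In the variables $(\ell,\theta,R)$ the intensity is
$\cos(\theta-t)\,\dd\ell\,\dd\theta\,\nu(\dd R)$. So the distances $\ell$ form a
Poisson process of rate $2$, with independent marks of law
$\frac12\cos(\theta-t)\,\dd\theta\,\nu(\dd R)$. They are almost surely distinct,
and the first one, with its mark, has the stated law.
\end{proof}

The factor $e^{-2\ell}$ agrees with the lemma in Section~4.2 of \cite{cmp}; the
theorem there prints $\pi e^{-2\pi\ell}$ in its place.

\subsection{Several directions}

Fix $0\le t_1<\dots<t_n<2\pi$. Since $X_{t_j}$ is an explicit function of
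$z(t_j)$, it is enough to give the joint law of these points, some of which may
coincide. For a partition $I_1,\dots,I_k$ of $\{1,\dots,n\}$, let $E$ be the
event that $z(t_i)=z(t_j)$ exactly when $i$ and $j$ are in the same block. On
$E$, let $\zeta_a$ be the common value of the $z(t_j)$, $j\in I_a$. Let $A$ be
the set of $(z_1,\dots,z_k)$ such that, for all $a$ and all $j\in I_a$, the line
of $z_a$ meets $\Delta_{t_j}$ at a point $x_j$ with $\max_bf_{z_b}(x_j)\le1$.

\begin{theorem}\label{th-several}
Almost surely,
$\lambda^2(d_\lambda(t_1),\dots,d_\lambda(t_n))\to(X_{t_1},\dots,X_{t_n})$.
For each partition,
\[
\PP(E,\ \zeta_1\in\dd z_1,\dots,\zeta_k\in\dd z_k)
=\mathbf 1_A\,e^{-\mathfrak p(\conv\{0,x_1,\dots,x_n\})}\,
\Lambda(\dd z_1)\cdots\Lambda(\dd z_k),
\]
where $\mathfrak p$ is the perimeter (twice the length for a segment).
\end{theorem}

\begin{proof}
The convergence is Theorem~\ref{th-one}. Almost surely, distinct points
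$z_1,\dots,z_k$ of $\ZZ$ realise $E$ with $\zeta_a=z_a$ if and only if
$(z_1,\dots,z_k)\in A$ and no other point of $\ZZ$ lies in
$\{z:\max_jf_z(x_j)>1\}$. The $\Lambda$-measure of this set is
\[
\int_0^{2\pi}\max\bigl(0,\langle x_1,e_\theta\rangle,\dots,
\langle x_n,e_\theta\rangle\bigr)\,\dd\theta
=\mathfrak p(\conv\{0,x_1,\dots,x_n\}),
\]
by Cauchy's formula. We conclude by the multivariate Mecke formula
\cite[Chapter~4]{lp}: for measurable $\varphi\ge0$, with the sum taken over
$k$-tuples of distinct points of $\ZZ$,
\[
\EE\sum\varphi(z_1,\dots,z_k,\ZZ\setminus\{z_1,\dots,z_k\})
=\int\EE\,\varphi(z_1,\dots,z_k,\ZZ)\,\dd\Lambda^{k}.\qedhere
\]
\end{proof}

\section{Convergence of the defect processes}\label{sec-process}

\subsection{The approximate defect process}

\begin{theorem}\label{th-approx}
Almost surely, $\lambda^2\overline d_\lambda\to X$ uniformly on $[0,2\pi]$. The
convergence therefore holds almost surely in $L^p(0,2\pi)$ for
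$1\le p\le+\infty$, and both almost surely and in law in the Skorohod space
$D([0,2\pi])$.
\end{theorem}

\begin{proof}
Uniform convergence is Lemma~\ref{lem-approx}. On the closed interval between
two consecutive vertex angles, the crossing points of $\Delta_t$ with the
corresponding line and circle depend continuously on $t$. So both processes
belong to $D([0,2\pi])$, where the Skorohod distance is at most the uniform
distance.
\end{proof}

\subsection{The defect process}

\begin{theorem}\label{th-main}
Almost surely, for every $p\in[1,+\infty)$,
\[
\lambda^2\|d_\lambda-\overline d_\lambda\|_{L^p(0,2\pi)}=O(\lambda^{-2/p})
\quad\text{and}\quad
\|\lambda^2d_\lambda-X\|_{L^p(0,2\pi)}=O(\lambda^{-2/p}).
\]
In particular $\lambda^2d_\lambda\to X$ in $L^1(0,2\pi)$ almost surely.
\end{theorem}

\begin{proof}
By \eqref{bound} and Lemmas~\ref{lem-approx} and \ref{lem-agree},
\[
\lambda^2|d_\lambda-\overline d_\lambda|\le2KR_M\,\mathbf 1_{T_\lambda},
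\]
and $T_\lambda$ has measure $O(\lambda^{-2})$. This is the first estimate.
Adding the uniform estimate of Lemma~\ref{lem-approx} gives the second.
\end{proof}

\subsection{Tail of the supremum}

Section~5.3 of \cite{cmp} sketches a proof that the supremum of the rescaled
defect has, asymptotically, a tail of order $o(u^{-\beta})$ for every
$\beta<1$. Since our constant $K$ is explicit, a little more comes at once.

\begin{proposition}
There is a constant $C$, depending only on $R_\star$, such that for $u\ge2$,
\[
\limsup_{\lambda\to+\infty}\,
\PP\Bigl(\sup_t\lambda^2|d_\lambda(t)|\ge u\Bigr)\le C\,\frac{(\log u)^3}{u}.
\]
\end{proposition}

\begin{proof}
We have $\PP(\lambda^2<4K)\to0$, so by \eqref{bound} the upper limit is at most
$\PP(KR_M\ge u)$. With $s=(6/\pi)\log u$, Lemma~\ref{lem-radii} bounds this by
\[
\PP(R_M>s)+\PP\Bigl(R_m\le\frac{4s^3}{R_\star u}\Bigr)
\le\frac6u+\frac{8\pi s^3}{R_\star u}.\qedhere
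\]
\end{proof}

\begin{remark}[Arbitrarily small radii]
The limit statements and rates of Theorems~\ref{th-hausdorff}--\ref{th-main} do
not need the lower bound $R_\star$. Let $\mu$ be any law on $(0,+\infty)$ with
mean $1$, and take $\nu(\dd R)=R\,\mu(\dd R)$. For $\lambda\ge1$, if
$\overline{B_z}$ contains a point of norm at most $M$, then squaring
$|c_z|\le M+\lambda^2R$ gives $\rho\le M+M^2/(2R)$. The set of such $z$ has
$\Lambda$-measure $2\pi M+\pi M^2$, so almost surely it contains finitely many
points of $\ZZ$ for every $M$. Take $M=2R_M$. The lines and closed discs of all
the other points miss $2\CC$, and can be discarded. The pathwise arguments then
apply unchanged, with $R_\star$ the smallest remaining mark, and the
computations of the laws never used $R_\star$.
\end{remark}

\end{document}
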